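\documentclass[10pt]{amsart}
\usepackage[left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\Dqc}{D_{\operatorname{Qch}}}
\newcommand{\Db}{D^b_{\operatorname{coh}}}
\newcommand{\Dm}{D^-_{\operatorname{coh}}}
\newcommand{\RHom}{\operatorname{\mathcal{R}\mathit{Hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\rk}{rk}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\title{Fourier-Mukai partners of non-Gorenstein varieties}
\author{Claude}
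\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Fourier-Mukai equivalence between arbitrary projective schemes preserves Bass numbers along the support of its kernel, and that it comes from an isomorphism near every isolated non-Gorenstein point. For normal $\QQ$-Gorenstein varieties with finite, nonempty non-Gorenstein locus, derived equivalence therefore implies $K$-equivalence, in any dimension and with no positivity assumption. We determine all Fourier-Mukai partners of a non-Gorenstein $\QQ$-factorial terminal threefold. This continues work of \cite{Kawamata, Chen, HLS, Ballard}.
\end{abstract}

\maketitle

\section{Introduction}

Two projective schemes are Fourier-Mukai partners if their bounded derived categories of coherent sheaves are equivalent. A basic problem is to find all partners of a given variety, and in particular to decide when they are birational to it. Bondal and Orlov \cite{BO} proved that a smooth variety $X$ with $\pm K_X$ ample has no partners other than itself. Kawamata \cite{Kawamata} proved that if $\pm K_X$ is big, then every partner is $K$-equivalent to $X$. Some hypothesis is needed, since abelian varieties \cite{Mukai}, K3 and elliptic surfaces \cite{BM} and Calabi-Yau threefolds \cite{BC} can have non-birational partners.

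The minimal model program leads one to ask the same question for singular varieties, starting with $\QQ$-factorial terminal threefolds. In the Gorenstein case much of the smooth theory survives. Ballard \cite{Ballard} extended the theorem of Bondal and Orlov, and Chen \cite{Chen} extended Bridgeland's theorem \cite{Bridgeland} that threefold flops give equivalences. It is also known that several properties pass to partners: the Cohen-Macaulay and Gorenstein properties are treated in \cite{HLS, GL}, dimension and the complete intersection property in \cite{Lank1, Lank2}, and the $\QQ$-factoriality defect of threefolds with rational singularities in \cite{Konovalov}.

If $X$ is not Gorenstein, tensoring with its dualizing complex is no longer an autoequivalence. Spence \cite{Spence} overcame this difficulty to prove a reconstruction theorem for curves. For terminal threefolds the usual remedy is to replace $X$ by its canonical covering stack \cite{Kawamata, AC}, which changes the category and leaves open the problem for $X$ itself.

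We show that the failure of the Gorenstein property makes equivalences very rigid: one isolated non-Gorenstein point is enough to force birationality.

\begin{theorem}[Theorems \ref{support}, \ref{local} and \ref{crepant}]\label{thm1}
Let $\Phi_\PP$ be a Fourier-Mukai equivalence between projective schemes $X$ and $Y$ over an algebraically closed field.
\begin{enumerate}
\item If $(x,y)$ is a closed point of $\Supp\PP$, then $\OO_{X,x}$ and $\OO_{Y,y}$ have the same Bass numbers.
\item Let $x$ be an isolated point of the non-Gorenstein locus of $X$. Then over some neighborhood $U$ of $x$, the kernel $\PP$ is a shift of a line bundle on the graph of an open immersion $U\to Y$. In particular $X$ and $Y$ are birational if they are integral.
\item Let $X$ and $Y$ be normal varieties, and let $X$ be $\QQ$-Gorenstein with finite, nonempty non-Gorenstein locus. Then $Y$ is $\QQ$-Gorenstein and $K$-equivalent to $X$.
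\end{enumerate}
\end{theorem}

In dimension three this gives a complete classification. Nothing is assumed about the Kodaira dimension of $X$ or about the singularities of $Y$.

\begin{theorem}[Theorem \ref{threefolds}]\label{thm2}
Let $X$ be a complex projective threefold with $\QQ$-factorial terminal singularities, and assume that $X$ is not Gorenstein. A projective scheme $Y$ is a Fourier-Mukai partner of $X$ if and only if it is obtained from $X$ by a finite sequence of flops whose flopping curves contain no non-Gorenstein point.
\end{theorem}

The corresponding statement is false for smooth threefolds by \cite{BC}, and we do not classify partners in the Gorenstein case.

The main ingredient is Grothendieck duality, which shows that an equivalence intertwines the functors $\omega_X\otimes-$ and $\omega_Y\otimes-$. On perfect complexes this is the invariance of the Rouquier functor used in \cite{Ballard}. We apply it to skyscraper sheaves, for which the result is an unbounded complex, and then cancel the kernel at the level of Poincar\'e series. The use of the support of the kernel to produce a $K$-equivalence, and the factorization into flops, follow Kawamata \cite{Kawamata}.

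\subsection{Notation and conventions}
We work over an algebraically closed field $k$, which is $\CC$ in Section \ref{sec:three}. The letters $X$ and $Y$ stand for projective $k$-schemes, possibly non-reduced or reducible. Varieties and curves are integral. Points are closed unless stated otherwise.

All functors between derived categories are derived, exact and $k$-linear. We write $\Dqc(X)$ for the derived category of complexes with quasi-coherent cohomology, and $\Dm(X)$, $\Db(X)$ for the subcategories of complexes with bounded above, resp.\ bounded, coherent cohomology. For $\PP\in\Dqc(X\times Y)$ we put
$$\Phi_\PP(-)=\pi_{Y*}(\pi_X^*(-)\otimes\PP),$$
and call this a \emph{Fourier-Mukai equivalence} if it is an equivalence $\Dqc(X)\to\Dqc(Y)$. The dualizing complex is $\omega_X=a^!k$, where $a$ is the structure morphism.

A birational map $\varphi$ between normal $\QQ$-Gorenstein varieties $X$ and $Y$ is a \emph{$K$-equivalence} if there are birational morphisms $p:T\to X$ and $q:T\to Y$ from a normal projective variety such that $q=\varphi p$ and $p^*K_X\sim_\QQ q^*K_Y$.

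\section{Preliminaries}

This section collects standard material in the form in which it will be used.

\subsection{Equivalences and their kernels}
The category $\Dqc(X)$ is compactly generated, and its compact objects are the perfect complexes. Every equivalence therefore preserves perfect complexes.

\begin{lemma}\label{kernels}
\begin{enumerate}
\item A Fourier-Mukai equivalence $\Phi_\PP$ restricts to an equivalence $\Db(X)\to\Db(Y)$, and $\PP\in\Db(X\times Y)$.
\item The inverse of $\Phi_\PP$ is a Fourier-Mukai equivalence.
\item If $X$ and $Y$ are Fourier-Mukai partners, then there is a Fourier-Mukai equivalence between them.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\OO(1)$ be very ample. An object $E\in\Dqc(X)$ lies in $\Db(X)$ as soon as each $R\Gamma(X,E(j))$ has finite total dimension, as one sees by pushing forward to projective space and using Beilinson's resolution of the diagonal. So $E\in\Db(X)$ if and only if $\bigoplus_i\Hom(F,E[i])$ is finite-dimensional for all perfect $F$, and equivalences preserve this condition. The first criterion also applies to $\PP$, because
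$$R\Gamma(X\times Y,\PP(j,j))=R\Gamma(Y,\Phi_\PP(\OO(j))(j))$$
and $\Phi_\PP(\OO(j))$ is perfect. This proves (1).

By (1) and \cite[Corollary 1.2]{Rizzardo}, the right adjoint of $\Phi_\PP$ is the transform with kernel $\RHom(\PP,\pi_Y^!\OO_Y)$. This proves (2).

An object $F\in\Db(X)$ is perfect if and only if $\bigoplus_i\Hom(F,E[i])$ is finite-dimensional for all $E\in\Db(X)$. Hence partners have equivalent categories of perfect complexes. These categories have unique dg enhancements \cite{LO}, and a quasi-equivalence of the enhancements is given by a kernel \cite[Theorem 8.9]{Toen}. This proves (3).
\end{proof}

Given a Fourier-Mukai equivalence $\Phi=\Phi_\PP$, we write $\Psi$ for its inverse and $W=\Supp\PP$. The fibers of $W$ over $x\in X$ and $y\in Y$ are denoted by $W_x\subset Y$ and $W^y\subset X$.

\begin{lemma}\label{fibers}
We have $W_x=\Supp\Phi(k(x))$ and $W^y=\Supp\Psi(k(y))$. These sets are nonempty and connected. If $W^y=\{x\}$, then $\Phi(k(x))\cong k(y)[s]$ for some $s$.
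\end{lemma}

\begin{proof}
The complex $\Phi(k(x))$ is the derived restriction of $\PP$ to $\{x\}\times Y$, so the first equality is Nakayama's lemma. A point $z$ is in the support of a bounded coherent complex $E$ if and only if $\Ext^*(E,k(z))\ne0$, and also if and only if $\Ext^*(k(z),E)\neq0$. The second equality thus follows from
$$\Ext^*(\Phi(k(x)),k(y))=\Ext^*(k(x),\Psi(k(y))).$$
Both complexes have endomorphism ring $k$, so their supports are nonempty and connected.

For the last claim we recall the argument of \cite{BO}. Suppose that $Q=\Psi(k(y))$ is supported at $x$, with lowest and highest cohomology in degrees $a$ and $b$. There is a nonzero map $H^b(Q)\to k(x)\to H^a(Q)$, which gives a nonzero map $Q\to Q[a-b]$. As $Q$ has no negative self-extensions, $a=b$. The map is then a nonzero scalar, so $H^a(Q)\cong k(x)$.
\end{proof}

By Lemmas \ref{kernels} and \ref{fibers}, the roles of $X$ and $Y$ can be exchanged in everything that follows.

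\begin{lemma}\label{lift}
Let $A\in\Dm(X)$ and $B\in\Dqc(X)$. If the functors $\Hom(-,A)$ and $\Hom(-,B)$ are isomorphic on perfect complexes, then $A\cong B$.
\end{lemma}

\begin{proof}
Represent $A$ by a bounded above complex of vector bundles. It is the homotopy colimit of its stupid truncations $A_n$, which are perfect. The given isomorphism sends the maps $A_n\to A$ to a compatible system of maps $A_n\to B$, and this system extends to a map $u:A\to B$. Every map from a perfect complex to $A$ factors through some $A_n$, so $u$ induces the given isomorphism of functors. Its cone is therefore orthogonal to all perfect complexes, and is zero.
\end{proof}

\subsection{The dualizing complex and Bass series}

\begin{lemma}\label{duality}
For $E\in\Dm(X)$ and $F$ perfect there is a functorial isomorphism of finite-dimensional vector spaces
$$\Hom(F,\omega_X\otimes E)\cong\Hom(E,F)^*.$$
\end{lemma}

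\begin{proof}
The left side is finite-dimensional because $F^\vee\otimes\omega_X\otimes E\in\Dm(X)$. By Grothendieck duality its dual is
$$\Hom(F^\vee\otimes\omega_X\otimes E,\omega_X)=\Hom(E,F\otimes\RHom(\omega_X,\omega_X))=\Hom(E,F).\qedhere$$
\end{proof}

The \emph{Bass numbers} and the \emph{Bass series} of $X$ at $x$ are
$$\mu^i(x)=\dim_k\Ext^i(k(x),\OO_X),\qquad I_x(t)=\sum_i\mu^i(x)t^i.$$
The order of $I_x$ is the depth of $\OO_{X,x}$. This ring is Gorenstein if and only if $I_x$ is a polynomial, and then $I_x=t^{\dim\OO_{X,x}}$.

For $E\in\Dm(X)$ and a point $\xi\in X$, not necessarily closed, the \emph{Poincar\'e series} is
$$P_\xi(E)=\sum_i\dim_{k(\xi)}H^{-i}(E\otimes k(\xi))\,t^i\in\mathbb Z((t)).$$
It is multiplicative in tensor products, and it is nonzero if and only if $E_\xi\neq0$. Lemma \ref{duality} with $E=k(x)$ and $F=\OO_X[i]$ gives
\begin{equation}\label{bass}
P_x(\omega_X)=I_x.
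\end{equation}

\section{The support of the kernel}

\begin{proposition}\label{commute}
Let $\Phi$ be a Fourier-Mukai equivalence and $E\in\Db(X)$. Then
$$\Phi(\omega_X\otimes E)\cong\omega_Y\otimes\Phi(E).$$
\end{proposition}

\begin{proof}
For $G$ a perfect complex on $Y$, there are isomorphisms, natural in $G$,
\begin{align}
\Hom_Y(G,\omega_Y\otimes\Phi(E))&\cong\Hom_Y(\Phi(E),G)^*\tag{S1}\label{S1}\\
&\cong\Hom_X(E,\Psi(G))^*\tag{S2}\label{S2}\\
&\cong\Hom_X(\Psi(G),\omega_X\otimes E)\tag{S3}\label{S3}\\
&\cong\Hom_Y(G,\Phi(\omega_X\otimes E)).\tag{S4}\label{S4}
\end{align}
Here \eqref{S1} and \eqref{S3} are Lemma \ref{duality}, which applies because $\Phi(E)\in\Db(Y)$ and $\Psi(G)$ is perfect, while \eqref{S2} and \eqref{S4} hold because $\Psi$ is inverse to $\Phi$. Now apply Lemma \ref{lift} to $A=\omega_Y\otimes\Phi(E)\in\Dm(Y)$.
\end{proof}

The following notion replaces the condition $K_X\cdot C=0$, and reduces to it when $X$ is Gorenstein along $C$.

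\begin{definition}
A curve $C\subset X$, with normalization $\nu:\tilde C\to X$, is \emph{canonically flat} if every cohomology sheaf of $\nu^*\omega_X$ is locally free of degree zero.
\end{definition}

By \eqref{bass}, the Bass series is constant along a canonically flat curve.

\begin{theorem}\label{support}
Let $\Phi_\PP$ be a Fourier-Mukai equivalence.
\begin{enumerate}
\item If $(x,y)\in W$, then $I_x=I_y$.
\item Every curve contained in a fiber $W^y$ or $W_x$ is canonically flat.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $y\in Y$ and put $Q=\Psi(k(y))$ and $\mu^i=\mu^i(y)$. The complex $\omega_Y\otimes k(y)$ is the direct image of a complex of vector spaces on $\{y\}$. By \eqref{bass} it is therefore isomorphic to $\bigoplus_i k(y)[i]^{\oplus\mu^i}$. Proposition \ref{commute}, applied to $\Psi$, gives
\begin{equation}\label{key}
\omega_X\otimes Q\cong\bigoplus_i Q[i]^{\oplus\mu^i}.
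\end{equation}
Let $\xi$ be any point of $W^y=\Supp Q$, closed or not. Then $P_\xi(\omega_X)P_\xi(Q)=I_yP_\xi(Q)$. Since $P_\xi(Q)$ is a nonzero element of the domain $\mathbb Z((t))$, we get
\begin{equation}\label{constant}
P_\xi(\omega_X)=I_y.
\end{equation}
Together with \eqref{bass} this proves (1).

Let $C\subset W^y$ be a curve, and put $E_i=H^{-i}(\nu^*\omega_X)$ and $Q_j=H^{-j}(\nu^*Q)$. On the smooth curve $\tilde C$ every complex is the direct sum of its shifted cohomology sheaves. If some $E_i$ had torsion at a point $c$, then $\dim H^{-i}(\nu^*\omega_X\otimes k(c))$ would exceed $\rk E_i$. Both numbers equal $\mu^i$, by \eqref{constant} applied to $\nu(c)$ and to the generic point of $C$. So $E_i$ is locally free of rank $\mu^i$.

Now pull \eqref{key} back to $\tilde C$ and compare the degrees of the cohomology sheaves in degree $-n$. We obtain an equality of finite sums
$$\sum_{i+j=n}\bigl(\deg E_i\cdot\rk Q_j+\mu^i\deg Q_j\bigr)=\sum_{i+j=n}\mu^i\deg Q_j.$$
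In other words,
$$\Bigl(\sum_i\deg E_i\,t^i\Bigr)\Bigl(\sum_j\rk Q_j\,t^j\Bigr)=0.$$
The second factor is the Poincar\'e series of $Q$ at the generic point of $C$, which is nonzero. Hence all the $E_i$ have degree zero. The case of $W_x$ is symmetric.
\end{proof}

\section{The birational map}

\begin{theorem}\label{local}
Let $\Phi_\PP$ be a Fourier-Mukai equivalence, and let $x\in X$ lie on no canonically flat curve. Then there are an open neighborhood $U$ of $x$, an open immersion $\varphi:U\to Y$, a line bundle $N$ on $U$ and an integer $s$ such that
$$\PP|_{U\times Y}\cong(\operatorname{id},\varphi)_*N[s].$$
\end{theorem}

\begin{remark}\label{isolated}
The hypothesis holds whenever $x$ is isolated among the points with Bass series $I_x$. In particular it holds if $x$ is an isolated point of the non-Gorenstein locus.
\end{remark}

\begin{proof}
Choose $y\in W_x$. The set $W^y$ is connected and contains $x$, and by Theorem \ref{support} it contains no curve through $x$. So $W^y=\{x\}$. By Lemma \ref{fibers} we get $\Phi(k(x))\cong k(y)[s]$ and $W_x=\{y\}$.

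Since $W\to X$ is proper, it is finite over a neighborhood $U$ of $x$. The derived fiber of $\pi_{X*}\PP\in\Db(X)$ at $x$ is $R\Gamma(Y,\Phi(k(x)))=k[s]$. After shrinking $U$ we may thus assume that $\pi_{X*}\PP|_U=N[s]$ with $N$ invertible. On coherent sheaves whose support is finite over $U$, the direct image is exact and faithful. Hence $\PP|_{U\times Y}=\mathcal F[s]$ for a coherent sheaf $\mathcal F$ with $\pi_{X*}\mathcal F=N$. If $\Gamma$ is the scheme-theoretic support of $\mathcal F$, then $\pi_{X*}\OO_\Gamma$ is an $\OO_U$-subalgebra of $\mathcal End(N)=\OO_U$. So $\Gamma\to U$ is an isomorphism, and $\Gamma$ is the graph of a morphism $\varphi:U\to Y$.

It remains to show that $\varphi$ is an open immersion. For $u\in U$ and $v=\varphi(u)$ we have $\Phi(k(u))\cong k(v)[s]$, so $\varphi$ is injective on closed points. Moreover $\Phi[-s]$ identifies the extension closures of $k(u)$ and $k(v)$, which are the categories of finite length modules over $\hat\OO_{X,u}$ and $\hat\OO_{Y,v}$. Once $N$ is trivialized at $u$, this equivalence is restriction of scalars along $\varphi^*:\hat\OO_{Y,v}\to\hat\OO_{X,u}$. The two rings are the centers of the two categories, so $\varphi^*$ is an isomorphism. Thus $\varphi$ is \'etale and injective on $k$-points, hence an open immersion.
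\end{proof}

Write $\Sigma_X$ for the non-Gorenstein locus and $X^\circ=X\setminus\Sigma_X$, and similarly for $Y$. By Theorem \ref{support}(1),
\begin{equation}\label{split}
W\subset(X^\circ\times Y^\circ)\cup(\Sigma_X\times\Sigma_Y).
\end{equation}
Suppose that $X$ is a variety and that $\Sigma_X$ is finite and nonempty. The open immersions given by Theorem \ref{local} at the points of $\Sigma_X$ agree on overlaps, since their graphs are determined by $\PP$. They glue to a morphism $\varphi:U\to Y$ with $\Sigma_X\subset U$, which is again an open immersion by the last paragraph of the proof. As $W\to Y$ is surjective, \eqref{split} shows that $\Sigma_Y=\varphi(\Sigma_X)$.

\begin{theorem}\label{crepant}
Let $\Phi_\PP$ be a Fourier-Mukai equivalence between normal varieties, with $\Sigma_X$ finite and nonempty, and let $\varphi:U\to Y$ be as above. There are a normal projective variety $T$ and birational morphisms $p:T\to X$ and $q=\varphi p:T\to Y$ such that $p$ is an isomorphism over $U$ and
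$$p^*\OO(K_{X^\circ})\cong q^*\OO(K_{Y^\circ})\quad\text{on }T\setminus\Sigma_X.$$
If $X$ is $\QQ$-Gorenstein, then so is $Y$, and $\varphi$ is a $K$-equivalence.
\end{theorem}

\begin{proof}
Let $\Theta:\Dqc(X\times X)\to\Dqc(X\times Y)$ be the transform with kernel $\OO_\Delta\boxtimes\PP$. It preserves coproducts and sends $A\boxtimes B$ to $A\boxtimes\Phi(B)$. External products of perfect complexes are compact generators on both sides, and $\Theta$ is fully faithful on them and their shifts by the K\"unneth formula. So $\Theta$ is a Fourier-Mukai equivalence. It sends $\Delta_*A$ to $\pi_X^*A\otimes\PP$. Proposition \ref{commute} for $\Theta$ and $E=\OO_\Delta$ therefore reads
$$\pi_X^*(\omega_X\otimes\omega_X)\otimes\PP\cong(\omega_X\boxtimes\omega_Y)\otimes\PP.$$
On $X^\circ$ and $Y^\circ$ the dualizing complexes are line bundles, shifted by $\dim X=\dim Y$. Cancelling one factor and putting $\mathcal H=H^{-s}(\PP)$, we obtain
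\begin{equation}\label{H}
\mathcal H\otimes\pi_X^*\OO(K_{X^\circ})\cong\mathcal H\otimes\pi_Y^*\OO(K_{Y^\circ})\quad\text{on }X^\circ\times Y^\circ.
\end{equation}

Let $\bar\Gamma\subset W$ be the closure of the graph of $\varphi$. The ordinary restriction of $\mathcal H$ to $\bar\Gamma$ is invertible over $U$. Let $T$ be the normalization of the component of $\mathbb P(\mathcal H|_{\bar\Gamma})$ that dominates $\bar\Gamma$. Then $T\to X$ is an isomorphism over $U$, and the pullback of $\mathcal H$ to $T$ modulo torsion is a line bundle. By \eqref{split}, $T\setminus\Sigma_X$ maps into $X^\circ\times Y^\circ$. Pulling back \eqref{H}, dividing by torsion and cancelling this line bundle gives the first claim.

If $rK_X$ is Cartier then so is $rK_Y$, because $\Sigma_Y\subset\varphi(U)$. The line bundles $p^*\OO(rK_X)$ and $q^*\OO(rK_Y)$ are isomorphic outside a finite subset of $T$. Since $T$ is normal of dimension at least two, they are isomorphic.
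\end{proof}

\begin{example}
In Theorem \ref{thm1}(2) the point must be both isolated in its locus and non-Gorenstein. Let $A$ be an abelian variety not isomorphic to its dual $\hat A$. Then $\mathbb P(1,1,3)\times A$ and $\mathbb P(1,1,3)\times\hat A$ are non-Gorenstein partners which are not birational. On a quartic surface with a node $x$, the spherical twist in the structure sheaf sends $k(x)$ to a shift of the ideal sheaf of $x$, whose support is the whole surface.
\end{example}

\section{The threefold case}\label{sec:three}

From now on $k=\CC$. To deduce Theorem \ref{thm2} we need two further steps:
\begin{enumerate}
\item a partner of $X$ has the same singularities as $X$ (Proposition \ref{singularities});
\item a $K$-equivalence factors into flops that avoid any open set on which it is an open immersion (Lemma \ref{flops}).
\end{enumerate}

For the first step we use the following facts. Let $R$ be a local hypersurface ring, and let $A$ and $B$ be bounded complexes of finite $R$-modules.
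\begin{itemize}
\item[(a)] The modules $\Ext^i_R(A,B)$ are $2$-periodic for $i\gg0$ \cite{Eisenbud}. If they vanish for $i\gg0$, then $A$ or $B$ is perfect \cite{AB}. These statements are given there for modules. They extend to complexes because $R$ is Gorenstein and every complex is a shift of a module modulo perfect complexes.
\item[(b)] A Noetherian local ring whose residue field has bounded Betti numbers is a hypersurface \cite[\S8.1]{Avramov}.
\item[(c)] Let $V$ be quasi-projective with isolated hypersurface singularities. The idempotent completion of its singularity category $D_{\mathrm{sg}}(V)=\Db(V)/\operatorname{Perf}(V)$ is identified by pullback with $\prod_vD_{\mathrm{sg}}(\hat\OO_{V,v})$ \cite{Orlov}, \cite[Theorem 3.2]{IW}. Each factor is generated, as a thick subcategory, by the residue field \cite{Dyckerhoff}.
\item[(d)] Two complete isolated hypersurface singularities over $\CC$ of the same dimension, with quasi-equivalent dg singularity categories, are isomorphic \cite[Theorem 5.9]{HK}.
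\end{itemize}

\begin{proposition}\label{singularities}
Let $X$ be a normal variety with isolated singularities. Assume that $X$ is not Gorenstein and that its Gorenstein singular points are hypersurface singularities. Then every partner $Y$ is a normal variety, and there is a bijection between the singular points of $X$ and of $Y$ that preserves complete local rings.
\end{proposition}

\begin{proof}
Fix a Fourier-Mukai equivalence $\Phi$. We already know that $\varphi$ identifies neighborhoods of $\Sigma_X$ and $\Sigma_Y$. Let $S_X$ and $S_Y$ be the sets of singular points of $X^\circ$ and $Y^\circ$.

For $y\in S_Y$, the complex $Q_y=\Psi(k(y))$ is not perfect, and it is supported in $X^\circ$ by \eqref{split}. Let $\tau(y)\subset S_X$ be the nonempty set of points at which it is not perfect. For $y,y'\in S_Y$ and $i\gg0$, the sheaves $\mathcal Ext^i(Q_y,Q_{y'})$ are supported on the finite set $S_X$. The local-to-global spectral sequence gives
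$$\Ext^i(k(y),k(y'))\cong\bigoplus_{x\in S_X}\Ext^i_{\OO_{X,x}}(Q_{y,x},Q_{y',x})\qquad(i\gg0).$$
For $y\neq y'$ the left side is zero, so $\tau(y)$ and $\tau(y')$ are disjoint by (a). Hence $|S_Y|\le|S_X|$. For $y=y'$ the right side has bounded dimension by (a), so $\OO_{Y,y}$ is a hypersurface by (b). The counting argument now applies with $X$ and $Y$ exchanged. Therefore $|S_X|=|S_Y|$, each $\tau(y)$ is a single point, and $\tau$ is a bijection.

The functor $\Psi$ identifies the perfect complexes on the two sides, and also the bounded coherent complexes supported on $\Sigma_Y$ and $\Sigma_X$. So it induces an equivalence between the idempotent completions of $D_{\mathrm{sg}}(Y^\circ)$ and $D_{\mathrm{sg}}(X^\circ)$. This lifts to dg enhancements, as $\Psi$ is given by a kernel. By (c) it sends the factor at $y$ into the factor at $\tau(y)$, and since $\tau$ is bijective it identifies these factors. By Theorem \ref{support}(1) the two local rings have the same dimension, so their completions are isomorphic by (d).

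It follows that $Y$ is normal. It is connected, because $X$ is connected, $W\to X$ is proper and surjective with connected fibers, and $W\to Y$ is surjective.
\end{proof}

This already settles a case in dimension two.

\begin{corollary}
A singular normal projective surface $X$ with no Gorenstein singular point has no partner other than itself.
\end{corollary}

\begin{proof}
By Proposition \ref{singularities} a partner $Y$ is normal and $Y^\circ$ is smooth. Take $T$ as in Theorem \ref{crepant}, and resolve its singularities outside $\Sigma_X$. On $T\setminus\Sigma_X$ we have $K_T=p^*K_X+E=q^*K_Y+F$, where $E$ and $F$ are effective and their supports are the exceptional loci of $p$ and $q$. Then $E\sim F$ on $T$. As $h^0(T,\OO(E))=1$, we get $E=F$. So $p$ and $q$ contract the same curves, and $X\cong Y$.
\end{proof}

The next lemma is a form of \cite[Theorem 4.6]{Kawamata}. We include a proof because the position of the flopping curves matters for us.

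\begin{lemma}\label{flops}
Let $\varphi:X\dashrightarrow Y$ be a $K$-equivalence of $\QQ$-factorial terminal threefolds. Assume that $\varphi$ is an isomorphism in codimension one, and an open immersion on $U\subset X$. Then $\varphi$ is a composition of flops whose flopping curves are disjoint from $U$.
\end{lemma}

\begin{proof}
Let $C_1,\dots,C_m$ be the curves in the indeterminacy locus of $\varphi$. They are disjoint from $U$. We first show that $K_X\cdot C_i=0$. By Zariski's main theorem, the closure $\bar\Gamma\subset X\times Y$ of the graph contains an irreducible surface dominating $C_i$. Its image in $Y$ is a curve $C'$, because $\varphi^{-1}$ contracts no divisor. So the surface is $C_i\times C'$. The pullbacks of $K_X$ and $K_Y$ to $\bar\Gamma$ are numerically equivalent, and evaluating them on $C_i\times\{c'\}$ proves the claim.

Let $H$ be the strict transform of a general very ample divisor $A$ on $Y$. It has nonnegative degree on every curve other than the $C_i$. Let $\mathcal N$ be the closed cone generated by these other curves. Since $\overline{NE}(X)$ contains no line, a finite sum of closed subcones is closed, and so
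$$\overline{NE}(X)=\mathcal N+\sum_i\mathbb R_{\ge0}[C_i].$$
If $H$ is not nef, it is negative on an extremal ray $R$. This ray is spanned by some $C_i$, and all curves with class in $R$ are among the $C_i$. For small $\epsilon>0$ the pair $(X,\epsilon H)$ is klt and $(K_X+\epsilon H)\cdot R<0$. Hence $R$ can be contracted, and the contraction is small and $K_X$-trivial. Its flop exists, and is a $\QQ$-factorial terminal projective threefold $K$-equivalent to $X$. The induced map to $Y$ satisfies the hypotheses of the lemma with the same $U$, so we can repeat the construction. Sequences of terminal threefold $H$-flops terminate; see \cite[Chapter 6]{KM} for existence and termination.

We may thus assume that $H$ is nef. Let $p$ and $q$ be the maps from a common resolution to $X$ and $Y$. The divisor $p^*H-q^*A$ is exceptional for both maps. It is $q$-nef and its negative is $p$-nef, so it is zero by the negativity lemma \cite[Lemma 3.39]{KM}. Then $q$ contracts every curve contracted by $p$, and $\varphi$ is a morphism. It is small and $Y$ is $\QQ$-factorial, so it is an isomorphism.
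\end{proof}

\begin{lemma}\label{glue}
Let $X\to Z\leftarrow X^+$ be a flop of terminal threefolds whose flopping curves lie in $X^\circ$. Then $X$ and $X^+$ are partners.
\end{lemma}

\begin{proof}
Let $Z_1\subset Z$ be the complement of the image of $\Sigma_X$, and $Z_2$ the complement of the image of the flopping curves. These open sets cover $Z$. Consider the transform from $X^+$ to $X$ with kernel $\OO_{X^+\times_ZX}$, which commutes with restriction to open subsets of $Z$. Over $Z_2$ it is the identity. Over $Z_1$ we have a flop of quasi-projective threefolds with terminal Gorenstein singularities, and Chen \cite{Chen} proved that for such flops this kernel gives an equivalence of bounded derived categories. The dg enhancements of these categories satisfy Zariski descent, so the transform is an equivalence $\Db(X^+)\to\Db(X)$.
\end{proof}

\begin{theorem}\label{threefolds}
Let $X$ be a $\QQ$-factorial terminal projective threefold which is not Gorenstein. The partners of $X$ are exactly the varieties obtained from it by finitely many flops whose flopping curves contain no non-Gorenstein point.
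\end{theorem}

\begin{proof}
These varieties are partners by Lemma \ref{glue}. Conversely let $Y$ be a partner. Terminal threefold singularities are isolated, and the Gorenstein ones are hypersurfaces \cite[Chapter 5]{KM}. By Proposition \ref{singularities}, $Y$ is a terminal threefold. Theorem \ref{crepant} gives a $K$-equivalence $\varphi:X\dashrightarrow Y$ which is an open immersion on a neighborhood $U$ of $\Sigma_X$, with $\Sigma_Y=\varphi(\Sigma_X)$.

On a common resolution $T$ write $K_T=p^*K_X+E=q^*K_Y+F$. The $\QQ$-divisors $E$ and $F$ are effective, and their components are all the exceptional divisors of $p$ and of $q$ respectively. For divisible $r$ we have $rE\sim rF$ and $h^0(T,\OO(rE))=1$. So $E=F$, and $\varphi$ is an isomorphism in codimension one.

Let $g:Y'\to Y$ be a small projective $\QQ$-factorialization \cite[Theorem 6.25]{KM}. It is an isomorphism over the smooth locus and over the $\QQ$-factorial open set $\varphi(U)$. By Lemma \ref{flops}, $Y'$ is obtained from $X$ by flops that avoid $U$. A flop of curves in the Gorenstein locus creates no non-Gorenstein point, so all these flops are of the required kind. It remains to show that $g$ is an isomorphism. This also follows from the invariance of the $\QQ$-factoriality defect \cite{Konovalov}, but we give a direct argument.

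For a Gorenstein point $z$ of a terminal threefold, let $\lambda(z)$ be the second Betti number of its link. It is zero at smooth points and depends only on the complete local ring. By Lemma \ref{glue}, $Y'$ is a partner of $X$. Proposition \ref{singularities}, applied to both $Y$ and $Y'$, therefore gives
\begin{equation}\label{lambda}
\sum_{y\in Y^\circ}\lambda(y)=\sum_{y'\in Y'^\circ}\lambda(y').
\end{equation}
Suppose that $C=g^{-1}(y)$ has dimension one. Then $y\in Y^\circ$ and $C\subset Y'^\circ$. Let $B$ be the preimage of a small conical neighborhood of $y$, so that $B$ retracts onto $C$, and let $S\subset C$ be the finite singular set of $B$. The links of the points of $S$ are simply connected \cite{Milnor}, and $H^3(B,\QQ)=0$. The cohomology sequence of the pair $(B,B\setminus S)$ thus gives
$$0\to H^2(C,\QQ)\to H^2(B\setminus S,\QQ)\to\bigoplus_{y'\in S}\QQ^{\lambda(y')}\to0.$$
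The set $C\setminus S$ has real codimension four in the manifold $B\setminus S$. So the middle term equals $H^2(B\setminus C,\QQ)$, which has dimension $\lambda(y)$. Hence $\lambda(y)>\sum_{y'\in C}\lambda(y')$ for every such $y$. By \eqref{lambda} there is no such $y$, and $g$ is an isomorphism.
\end{proof}

\begin{remark}
Every flop of $\QQ$-factorial terminal threefolds gives an equivalence between the derived categories of the canonical covering stacks \cite{Kawamata, AC}. For the varieties themselves, Theorem \ref{local} shows that if a flopping curve passes through a non-Gorenstein point, then no Fourier-Mukai equivalence induces the flop on a dense open set. So the hypothesis of Lemma \ref{glue} describes exactly the terminal flops to which Chen's theorem extends.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} D. Abramovich and J.-C. Chen, \emph{Flops, flips and perverse point sheaves on threefold stacks}, J. Algebra 290 (2005).

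\bibitem{Avramov} L. L. Avramov, \emph{Infinite free resolutions}, in: Six lectures on commutative algebra, Progr. Math. 166, Birkh\"auser, 1998.

\bibitem{AB} L. L. Avramov and R.-O. Buchweitz, \emph{Support varieties and cohomology over complete intersections}, Invent. Math. 142 (2000).

\bibitem{Ballard} M. R. Ballard, \emph{Derived categories of sheaves on singular schemes with an application to reconstruction}, Adv. Math. 227 (2011).

\bibitem{BO} A. Bondal and D. Orlov, \emph{Reconstruction of a variety from the derived category and groups of autoequivalences}, Compositio Math. 125 (2001).

\bibitem{BC} L. Borisov and A. C\u{a}ld\u{a}raru, \emph{The Pfaffian-Grassmannian derived equivalence}, J. Algebraic Geom. 18 (2009).

\bibitem{Bridgeland} T. Bridgeland, \emph{Flops and derived categories}, Invent. Math. 147 (2002).

\bibitem{BM} T. Bridgeland and A. Maciocia, \emph{Complex surfaces with equivalent derived categories}, Math. Z. 236 (2001).

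\bibitem{Chen} J.-C. Chen, \emph{Flops and equivalences of derived categories for threefolds with only terminal Gorenstein singularities}, J. Differential Geom. 61 (2002).

\bibitem{Dyckerhoff} T. Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math. J. 159 (2011).

\bibitem{Eisenbud} D. Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980).

\bibitem{GL} E. Guisado Villalgordo and P. Lank, \emph{Remarks on Fourier-Mukai invariances}, arXiv:2611.21703.

\bibitem{HLS} D. Hern\'andez Ruip\'erez, A. C. L\'opez Mart\'in and F. Sancho de Salas, \emph{Relative integral functors for singular fibrations and singular partners}, J. Eur. Math. Soc. 11 (2009).

\bibitem{HK} Z. Hua and B. Keller, \emph{Cluster categories and rational curves}, Geom. Topol. 28 (2024).

\bibitem{IW} O. Iyama and M. Wemyss, \emph{Singular derived categories of $\QQ$-factorial terminalizations and maximal modification algebras}, Adv. Math. 261 (2014).

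\bibitem{Kawamata} Y. Kawamata, \emph{$D$-equivalence and $K$-equivalence}, J. Differential Geom. 61 (2002).

\bibitem{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{Konovalov} A. Konovalov, \emph{Du Bois cohomology of noncommutative spaces and the Hodge numbers invariance conjecture for singular varieties}, arXiv:2611.01508.

\bibitem{Lank1} P. Lank, \emph{Krull dimension is a Fourier-Mukai invariant}, arXiv:2611.41136.

\bibitem{Lank2} P. Lank, \emph{Local complete intersections are derived invariant}, arXiv:2612.01393.

\bibitem{LO} V. Lunts and D. Orlov, \emph{Uniqueness of enhancement for triangulated categories}, J. Amer. Math. Soc. 23 (2010).

\bibitem{Milnor} J. Milnor, \emph{Singular points of complex hypersurfaces}, Princeton University Press, 1968.

\bibitem{Mukai} S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981).

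\bibitem{Orlov} D. Orlov, \emph{Formal completions and idempotent completions of triangulated categories of singularities}, Adv. Math. 226 (2011).

\bibitem{Rizzardo} A. Rizzardo, \emph{Adjoints to a Fourier-Mukai transform}, Adv. Math. 322 (2017).

\bibitem{Toen} B. To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. 167 (2007).

\end{thebibliography}

\end{document}
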